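\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\h}{\mathfrak h}
\newcommand{\G}{\mathfrak G}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[Analytic continuation of Calogero-Moser eigenvalues]
{The analytic continuation of the eigenvalues of the elliptic Calogero-Moser system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the trigonometric limit, the eigenvalues of the elliptic Calogero-Moser model are convergent series in the nome, one for each dominant weight. We determine which of these series are analytic continuations of one another.

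For every root system of type $A$, $D$ or $E$ and every coupling $\beta>1$ outside an explicit discrete set, two joint eigenvalues are branches of the same function if and only if their weights are congruent modulo the root lattice and are fixed by the same diagram automorphisms.

Consequently every perturbation series for the energy has radius of convergence less than $1$. For $E_8$ the whole spectrum is the continuation of the ground state.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an irreducible root system of type $A$, $D$ or $E$, with $(\alpha,\alpha)=2$. The elliptic Calogero-Moser model attached to $R$ is defined by the operator (\cite{OP})
\begin{equation}\label{ham}
\mathcal H=-\Delta+2\beta(\beta-1)\sum_{\alpha\in R_+}\wp((\alpha,x)),
\end{equation}
where $\wp$ has periods $2\pi$ and $2\pi\tau$. Type $A_{N-1}$ describes $N$ particles on a circle.

Put $p=e^{2\pi\ii\tau}$. At $p=0$ the eigenfunctions are given by the Jacobi polynomials $J_\lambda$, where $\lambda$ is a dominant weight. Komori and Takemura \cite{KT} proved that perturbation theory in $p$ converges for small $|p|$. Thus each weight gives a holomorphic germ $E_\lambda(p)$, and the commuting integrals give a joint eigenvalue $\chi_\lambda(p)$. The operator is defined for all $|p|<1$, and we ask what becomes of these germs in the rest of the disc.

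Bender and Wu \cite{BW} predicted that all levels of a given parity of the quartic oscillator are branches of one function of the coupling. This was proved by Eremenko and Gabrielov \cite{EG}, and the analogous statement for the Mathieu equation is classical (\cite{MSW}). For (\ref{ham}) with $R=A_1$ and $\beta=2$, Takemura \cite{Tak} found numerically that the first few series have radius of convergence less than $1$. He located branch points joining low levels and conjectured that all levels of a given parity are connected. These works concern one degree of freedom.

Here we settle the question in arbitrary rank and for all levels. We assume throughout that
\begin{equation}\label{hyp}
\beta>1,\qquad d\beta\notin\Z\quad(d=1,\dots,h),
\end{equation}
where $h$ is the Coxeter number. For $R=E_8$ we also assume
\begin{equation}\label{hyp8}
\sum_{\alpha\in R}\cos(2\pi\beta\hgt\alpha)-\prod_{\alpha\in R_+}\Bigl(\frac{\sin\pi\beta(\hgt\alpha+1)}{\sin\pi\beta\hgt\alpha}\Bigr)^{(\alpha,\theta)}\ne240,
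\end{equation}
where $\hgt$ is the height and $\theta$ is the highest root. The left side is meromorphic, has period $1$, and is less than $240$ at $\beta=0$. So only finitely many classes modulo $\Z$ are excluded.

Our result (Theorem \ref{main}) is that \emph{$\chi_\lambda$ and $\chi_\mu$ are analytic continuations of each other in $|p|<1$ if and only if $\lambda-\mu$ lies in the root lattice and $\lambda$, $\mu$ have the same stabilizer in the automorphism group of the Dynkin diagram.} In other words, momentum and diagram symmetry are the only obstructions. For example, the ground state series of the $N$-particle model determines every reflection-symmetric level of zero momentum. We make no claim for the excluded couplings, which include the integer case of \cite{Tak}, or for root systems with two root lengths.

The proof takes place near $p=1$. To the Riemann surface of $\chi_\lambda$ we attach a closed cone $\Lambda$, which records the directions of its high levels. Along horocycles at $p=1$ the surface converges to Bloch curves, that is, to curves on which the Floquet multipliers are constant. Their branch points enlarge $\Lambda$.

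The main difficulty is a low level, which might belong to a surface with finitely many sheets. We show that the ground state of a periodic problem would then be single valued on the whole disc. By the Perron-Frobenius theorem this state becomes a bound state at the cusp, and there it must branch like the Lambert function.

We rely on the integrals of Cherednik \cite{Ch1} in the form given in \cite{EFMV}, on the relation of their monodromy to the double affine Hecke algebra (\cite{EFMV,EM}), and on Heckman-Opdam theory. The quantization condition (\ref{bethe}) is an exact form of Sutherland's asymptotic Bethe Ansatz \cite{Su}. Conditions of this type were proposed by Nekrasov and Shatashvili \cite{NS}; see \cite{BGG} for rank one.

\section{Commuting operators and monodromy}

We use the standard notation $W$, $P\supset Q$, $P_+$, $\rho$, $\alpha_j$, $\omega_j$ $(1\le j\le r)$. The roots span $\h_\R$, with complexification $\h$, and we write $k_\alpha=(k,\alpha)$. The group of diagram automorphisms is $\G$. The letter $A$ denotes constants. Special functions are collected in the appendix.

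\subsection{The joint eigenvalue problem}
Let $L\in\HH=\{\re L>0\}$ and $q=e^{-L}$. We set
\begin{equation}
H=\Delta-\beta(\beta-1)\sum_{\alpha\in R}u(x_\alpha),
\end{equation}
where $u$ has periods $2\pi\ii$ and $L$. After $x\mapsto\ii x$ and $q=p$, this is (\ref{ham}) plus a constant which is holomorphic in $|p|<1$.

Choose basic invariants $\sigma_1(k)=(k,k),\sigma_2,\dots,\sigma_r$ spanning a $\G$-stable space. By \cite[Theorem 3.1]{EFMV} there are commuting $W$-invariant operators $H_1=H,\dots,H_r$ with principal symbols $\sigma_j(\partial)$ and periods $2\pi\ii P+LP$. They are limits of polynomials in the elliptic Dunkl operators. Hence they are $\G$-equivariant, and their coefficients are polynomials in the functions $(\vartheta^{(m)}/\vartheta)(x_\alpha)$, with coefficients holomorphic in $|q|<1$.

A periodic operator commuting with $H$ has constant principal symbol (Berezin's lemma, \cite{OP}). So the $H_j$ generate all $W$-invariant periodic operators commuting with $H$. At $q=0$ they generate the Heckman-Opdam algebra. We normalize them by a substitution independent of $q$, so that at $q=0$ they tend to $\sigma_j(\partial)$ deep in the chamber.

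A joint eigenvalue is a point $\chi=[k]$ of $\X=\h/W\simeq\Cx^r$. Its energy is $E=(k,k)$. The system
\begin{equation}\label{sys}
H_jF=\sigma_j(k)F\qquad(j=1,\dots,r)
\end{equation}
is holonomic of rank $|W|$. It has regular singularities along the poles of $H$, with exponents $\beta$ and $1-\beta$ (\cite[\S3]{COO}, \cite[\S7]{EFMV}).

The substitution $\tilde x=2\pi\ii x/L$ identifies the algebra for $L$ with the algebra for $\tilde L=4\pi^2/L$. It induces a $\G$-equivariant biholomorphism
\[
\mathfrak m:(\tilde L,\tilde\chi)\mapsto(L,\chi)
\]
of $\HH\times\X$. For real $L$ we have $E=-(2\pi/L)^2\tilde E+(\text{a real constant})$.

\subsection{Monodromy}
Let $\mathcal A$ be the open fundamental alcove. Put $\alpha_0=-\theta$, $a_0(x)=L-x_\theta$ and $a_j(x)=x_{\alpha_j}$ for $j\geq1$. Let $s_j$ be the reflection in $a_j=0$. The solutions of (\ref{sys}) on the tube $L\mathcal A+\ii\h_\R$ form a space $\mathcal S$. It depends holomorphically on $(q,\chi)$, also at $q=0$. On $\mathcal S$ we define
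\[
X^\nu F(x)=F(x+2\pi\ii\nu)\quad(\nu\in P),\qquad T_jF(x)=F(s_jx)\quad(0\le j\le r),
\]
where $F$ is continued across $\re a_j=0$ at a point with $0<\im a_j<2\pi$. The stabilizer $\Omega\simeq P/Q$ of $L\mathcal A$ in $W\ltimes LP$ acts by substitution.

These operators represent the double affine Hecke algebra (\cite[\S6]{EM}, \cite[\S7]{EFMV}). That is, $T_j$ and $\Omega$ satisfy the affine braid relations, and with $t=e^{\pi\ii\beta}$,
\begin{gather*}
(T_j-t)(T_j+t^{-1})=0,\\
T_jX^\nu=X^\nu T_j\quad(\nu_{\alpha_j}=0),\qquad T_jX^{\nu-\alpha_j}T_j=X^\nu\quad(\nu_{\alpha_j}=1).
\end{gather*}
The equation $T_jF=tF$ says that $F/a_j^\beta$ is holomorphic and $s_j$-invariant near the wall.

We recall the intertwiners (\cite{Ch2,Mac}). Set
\[
\varphi_\alpha=t^{-1}-tX^{-\alpha},\quad \mathsf c_\alpha=\frac{\varphi_\alpha}{1-X^{-\alpha}},\quad
I_j=(1-X^{-\alpha_j})T_j-(t-t^{-1}),\quad S_j=\varphi_{\alpha_j}^{-1}I_j.
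\]
Then $I_jX^\nu=X^{\nu-\nu_{\alpha_j}\alpha_j}I_j$, $I_j^2=\varphi_{\alpha_j}\varphi_{-\alpha_j}$, and
\begin{equation}\label{DL}
T_j=\mathsf c_{\alpha_j}S_j+t-\mathsf c_{\alpha_j}.
\end{equation}
Where they are defined, the $S_j$ and $\Omega$ give an action of $W\ltimes P$. Let $y^\nu$ be the element corresponding to translation by $L\nu$. It commutes with $X$. The operator
\[
I^\nu=N_\nu y^\nu,\qquad N_\nu=\prod_{\alpha\in R,\ \nu_\alpha>0}\varphi_\alpha^{\nu_\alpha},
\]
is a product of $I_j$'s and an element of $\Omega$. So it is defined everywhere.

We call $\kappa\in\h$ an \emph{exponent} if $X^\nu$ has the joint eigenvalue $e^{2\pi\ii(\kappa,\nu)}$. We call $\kappa$
\begin{itemize}
\item \emph{non-resonant} if $\kappa_\alpha\notin\Z\setminus\{0\}$ for all $\alpha\in R$;
\item \emph{ordinary} if $\kappa_\alpha\notin\Z\cup(\beta+\Z)$ for all $\alpha\in R$.
\end{itemize}
If one exponent is ordinary, the intertwiners show that the exponents form a single orbit of $W\ltimes Q$. By continuity this holds everywhere. The orbit is determined by the holomorphic map
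\begin{equation}\label{floq}
f(q,\chi)=\bigl(\tr(X^{\omega_j}+X^{-\omega_j}),\ \ii\tr(X^{\omega_j}-X^{-\omega_j})\bigr)_{1\le j\le r},
\end{equation}
which is real when $\kappa$ is real.

The \emph{Bloch curve} $\B_\kappa$ is the set of $(q,\chi)$ having the exponent $\kappa$. It is defined by $r$ equations. Its fibres over $q$ are discrete, since $H$ has compact resolvent on a torus $\re x=\mathrm{const}$. Hence $\B_\kappa$ has pure dimension one. At $q=0$ the point $[k]$ has exponent $k$. If $k$ is non-resonant, then $\B_k$ is a graph over $q$ near $(0,[k])$.

For $\omega\in P_+$, let $Y^\omega$ be the product of $T_j$'s and an element of $\Omega$ given by a reduced word for the translation by $L\omega$. It is this translation in the tube $L\h_\R-2\pi\ii\mathcal A$. Therefore \emph{$\mathfrak m$ identifies $X^\omega$ at $(\tilde L,\tilde\chi)$ with $Y^\omega$ at $(L,\chi)$.}

\subsection{Small nome}
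Near $q=0$ and a regular non-resonant point, $(q,\kappa)$ are coordinates. The space $\mathcal S$ then has the basis $\Phi_{w\kappa}$ $(w\in W)$, where $e^{-(\kappa,x)}\Phi_\kappa$ is a Fourier series with constant term $1$. The functions $c$ and $g$ below are defined in (\ref{cg}).

\begin{lemma}\label{ylem}
Near $q=0$ and a regular non-resonant $\kappa$ at which all $c(\kappa_\alpha)$ are finite and non-zero, $y^\nu$ acts on $\Phi_\kappa$ as $e^{(\kappa,\nu)L}$ times a holomorphic function of $(q,\kappa)$. At $q=0$ this function is $\prod_{\alpha\in R_+}(c(\kappa_\alpha)/c(-\kappa_\alpha))^{\nu_\alpha}$.
\end{lemma}
\begin{proof}
Write $S_j\Phi_\kappa=b_je^{\delta_{j0}\kappa_\theta L}\Phi_{\kappa-\kappa_{\alpha_j}\alpha_j}$. Move the origin to $Ls$, where $s$ is a rational point of the $j$-th open facet of $\mathcal A$. The system becomes holomorphic in a root of $q$, and at $q=0$ it is the system for the root system $\{\pm\alpha_j\}$. By (\ref{HO}), $b_j=c(-\kappa_{\alpha_j})/c(\kappa_{\alpha_j})$ at $q=0$.

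Since $2\beta\notin\Z$, at most one of $\varphi_{\pm\alpha_j}$ vanishes. So $b_j$ or its inverse is holomorphic, and hence both are. Now multiply along a reduced word.
\end{proof}

Let $\mathcal D$ be the set of ordinary $\kappa$ with $\im\kappa$ in the closed chamber. Near each compact subset of $\mathcal D$, and for small $q$, we can write
\begin{equation}\label{Theta}
y^\nu=\exp\bigl(\nu,\ \kappa L+\Theta(q,\kappa)+2\pi\ii\rho\bigr),\qquad
\Theta(0,\kappa)=\sum_{\alpha\in R_+}\alpha\log\frac{-c(\kappa_\alpha)}{c(-\kappa_\alpha)}.
\end{equation}
Here one branch of the logarithm is fixed on the upper half plane, and $\Theta$ is holomorphic and $\G$-equivariant. Lemma \ref{ylem} and analytic continuation also give, for all $(L,\chi)$,
\begin{equation}\label{twist}
I^\nu|_{L+2\pi\ii M}=I^\nu|_L\,X^{M\nu}\qquad(M\in\Z).
\end{equation}

\begin{lemma}\label{trlem}
In the situation of Lemma \ref{ylem} we have
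\begin{equation}\label{trace}
\tr Y^\omega=\sum_\nu\mathsf a_\nu(\kappa)\,y^\nu ,
\end{equation}
where $\nu$ runs over the weights of the module with highest weight $\omega$. The coefficient $\mathsf a_\nu$ is $N_\nu$ times a function with poles only at $\kappa_\alpha\in\Z$. Moreover
\[
\mathsf a_\nu=|W_\omega|\prod_{\nu_\alpha>0}\mathsf c_\alpha^{\nu_\alpha}\quad(\nu\in W\omega),\qquad
\sum_\nu\mathsf a_\nu=\sum_{w\in W}t^{2(w\rho,\omega)}.
\]
\end{lemma}
\begin{proof}
Insert (\ref{DL}) in $Y^\omega$ and expand. Only translations contribute to the trace, because the other elements move every line $\Cx\Phi_{w\kappa}$. A subword with product $y^\nu$ gives a gallery from $\mathcal A$ to $\mathcal A+\nu$. It crosses each separating hyperplane outwards at least once, and these crossings contribute $\prod_{\nu_\alpha>0}\mathsf c_\alpha^{\nu_\alpha}$ (compare \cite{GKV}). Only the full word gives an extremal weight.

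The right side of (\ref{trace}) is $|W_\omega|$ times the symbol of the Macdonald operator at step zero. The last formula is its value on constants (\cite{Mac}).
\end{proof}

\begin{lemma}\label{first}
For non-resonant $\kappa$, let $\chi(q)$ be the branch of $\B_\kappa$ through $(0,[\kappa])$. As a vector field on $\X$,
\[
\chi'(0)=-\beta(\beta-1)\sum_{\alpha\in R}\mathsf v_\alpha(\kappa)\partial_\alpha+(\text{a holomorphic vector field}),
\]
where $\mathsf v_\alpha$ is given by (\ref{pieri}).
\end{lemma}
\begin{proof}
The coefficient of $q$ in $H$ is $-2\beta(\beta-1)\sum_\alpha e^{x_\alpha}$. Pair the first order eigenvalue equation with $\Phi_{-\kappa}$ on a torus and use (\ref{pieri}). This gives
\[
E'(0)=2\beta(\beta-1)\Bigl(\sum_\alpha\mathsf v_\alpha-|R|\Bigr).
\]

The field $\chi'(0)$ can have poles only on the hyperplanes $\kappa_\alpha=m\in\Z\setminus\{0\}$. Near a general point of such a hyperplane, $(\kappa_\alpha-m)^2$ and the projection of $\kappa$ to $\alpha^\perp$ are holomorphic in $(q,\chi)$. Hence the pole is simple and is directed along $\alpha$. Its residue is determined by that of $E'(0)$, and it agrees with the stated formula.

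Finally, the invariant sum has at most simple poles on $\kappa_\alpha=0$. So it is regular there as a vector field on $\X$.
\end{proof}

\subsection{The perturbation series}
Let $\lambda\in P_+$. By (\ref{hyp}), $\kappa=\lambda+\beta\rho$ is regular and non-resonant. Let $\chi_\lambda(p)$ be the branch of $\B_\kappa$ through $(0,[\kappa])$, and let $E_\lambda(p)$ be its energy.

\begin{prop}\label{germ}
For small $p$ the solution $\Phi_\kappa$ equals $J_\lambda(x;p)\prod_{\alpha\in R_+}(2\sinh(x_\alpha/2))^\beta$. Here $J_\lambda(x;p)$ is $W$-invariant and holomorphic near $\ii\h_\R$, and $J_\lambda(x;0)$ is the Jacobi polynomial.
\end{prop}
\begin{proof}
Let $j\ge1$. At $p=0$, the vector $I_j\Phi_{s_j\kappa}$ is a non-zero multiple of $g(\kappa_{\alpha_j})\Phi_\kappa$, and $g(\kappa_{\alpha_j})\neq0$. So $I_j\Phi_{s_j\kappa}\ne0$ for small $p$. But $I_j^2$ vanishes on $\Phi_{s_j\kappa}$. Hence $I_j\Phi_\kappa=0$, which means $T_j\Phi_\kappa=t\Phi_\kappa$.

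Thus the quotient $J_\lambda$ is invariant under the $s_j$ and under $2\pi\ii Q$. It is holomorphic at general points of the walls, hence holomorphic by Hartogs' theorem.
\end{proof}

These eigenfunctions lie in the domain of the self-adjoint operator of \cite{KT}. By the dimension count in \cite[\S3]{KT}, the $E_\lambda(p)$ are exactly the perturbed eigenvalues constructed there, up to the additive constant above.

We now put $p=e^{-\tilde L}$ and apply $\mathfrak m$, so that $p\to1$ corresponds to $L\to\infty$. Let $C_\lambda\subset\HH\times\X$ be the image of the irreducible component of the lifted Bloch curve that contains $\chi_\lambda$. Then $\chi_\lambda$ and $\chi_\mu$ are continuations of each other if and only if $C_\lambda=C_\mu$.

On $C_\lambda$ the eigenvalues of $Y^\omega$ have modulus one. By Proposition \ref{germ}, $C_\lambda$ lies in the analytic set $\Sigma$ where some $F\ne0$ in $\mathcal S$ satisfies
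\begin{equation}\label{bc}
T_jF=tF\quad(0\le j\le r),\qquad \Omega\text{ acts on }F\text{ by }\nu\mapsto e^{2\pi\ii(\lambda,\nu)}.
\end{equation}
The set $\Sigma$ depends only on $\lambda$ modulo $Q$. Where the exponent is ordinary, (\ref{bc}) is equivalent to $y^\nu=e^{2\pi\ii(\lambda,\nu)}$ for all $\nu$. Indeed, (\ref{bc}) gives $S_jF=F$; conversely, take $F$ to be the $W$-average of an eigenvector of $X$.

\section{Degeneration at $p=1$}

From now on $C=C_\lambda$.

\subsection{Limits of curves}
Let $D\subset\Cx$ be a domain. A \emph{curve} is a closed analytic subset of $D\times\X$ of pure dimension one with discrete fibres over $D$. In this subsection $f:D\times\X\to\Cx^m$ is any holomorphic map and $B\subset\X$ is a closed ball.

\begin{lemma}\label{window}
Let $C'$ be a curve, $c\in\R^m$ and $0<\delta'\le\delta$. Suppose that $|f-c|\ge2\delta$ on $D\times\partial B$ and $|\im f|\le\delta$ on $C'\cap(D\times B)$. Then
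\[
\psi(z)=\max\Bigl(\{-\delta'^2\}\cup\bigl\{|\im f|^2-|\re f-c|^2:\ (z,\chi)\in C',\ \chi\in B\bigr\}\Bigr)
\]
is subharmonic on $D$.
\end{lemma}
\begin{proof}
The function in the braces is $-\re\sum(f_j-c_j)^2$. It is pluriharmonic, and it is at most $-2\delta^2$ at points of $C'$ with $\chi\in\partial B$. Near any other point, $C'$ is a finite branched covering of a disc.
\end{proof}

\begin{lemma}\label{leaf}
Suppose that each $f(z,\cdot)$ has discrete fibres. Let $C_m$ be curves, let $Z$ be the set of limits of subsequences of points of $C_m$, and suppose that $f$ is real on $Z$. Let $(z_m,\chi_m)\in C_m$ tend to $(z_0,\chi_0)$.
\begin{itemize}
\item[(a)] For each small ball $B$ about $\chi_0$ there is a disc about $z_0$ in which the set of $z$ such that $C_m$ misses $\{z\}\times B$ has measure tending to $0$.
\item[(b)] $Z$ contains a one-dimensional irreducible component through $(z_0,\chi_0)$ of the fibre of $f$.
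\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{window} on a small disc with $c=\re f(z_m,\chi_m)$. We have $\psi_m\le o(1)$ and $\psi_m(z_m)\ge0$. By the mean value inequality, $\psi_m\to0$ in measure. This gives (a).

It also shows that $Z$ contains a point of the fibre in $\{z\}\times B$ for every $z$ near $z_0$. Hence the intersection of $Z$ with the fibre is open where the fibre is a graph over $z$, and it contains such points on some branch through $(z_0,\chi_0)$. It is also closed. This gives (b).
\end{proof}

\subsection{The asymptotic cone}

\begin{lemma}\label{high}
Let $|L|\ge\ve$ and $|\arg L|\le\pi/2-\ve$. Suppose that the eigenvalues of the $Y^\omega$ at $(L,[k])$ have modulus one. Then $-L^2E/|L|^2$ lies within a bounded distance of $[0,\infty)$, and $|k|^2\le A(1+|E|)$. As $|k|\to\infty$, the direction of $Lk$ approaches $\ii\h_\R$, uniformly in $L$.

If instead the exponent $\kappa$ is real and $|q|\le1-\ve$, the first two assertions hold with $E$ in place of $-L^2E/|L|^2$.
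\end{lemma}
\begin{proof}
Restrict an eigenvector $F$ of $Y$ to $L\h_\R-2\pi\ii\rho/h$. There the coefficients of $H_j$ and their derivatives are uniformly bounded, and $F$ is a Fourier series with frequencies in $\ii\h_\R/L$. The equation $HF=EF$ gives the first assertion and the $L^2$ bounds $\|\partial^mF\|\le A(1+|E|)^{m/2}\|F\|$.

Put $d_j=\deg\sigma_j$. Then $|\sigma_j(k)|\le A(1+|E|)^{d_j/2}$, and
\[
\|(\sigma_j(\partial)-\sigma_j(k))F\|\le A(1+|E|)^{(d_j-1)/2}\|F\|.
\]
By Parseval's identity, some frequency $\mu$ satisfies $|\sigma_j(\mu)-\sigma_j(k)|\le A(1+|E|)^{(d_j-1)/2}$ for all $j$. This proves the assertion on the direction. For real $\kappa$, use a torus $\re x=\mathrm{const}$.
\end{proof}

\begin{lemma}\label{nobound}
Suppose that $(L,\chi)\in\Sigma$, $L\to\infty$, $\arg L\to\phi\in(-\pi/2,\pi/2)$ and $\chi\to[k]$. Then $\re(e^{\ii\phi}k)=0$.
\end{lemma}
\begin{proof}
Take $F$ as in (\ref{bc}). Measure it at a point by the norm of a jet of fixed order which determines the solution. Normalize the maximum of this norm on $\{x\in L\mathcal A:\ |a_j(x)|\ge1\text{ for all }j\}$ to be $1$.

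Along a subsequence, the $a_j$ that stay bounded at the maximum point are those with $j$ in a fixed proper subset $J$ of $\{0,\dots,r\}$. Move the origin to a nearby point of the face $a_j=0$ $(j\in J)$. The $H_j$ converge to Heckman-Opdam operators of the root system $R'$ with simple roots $\alpha_j$ $(j\in J)$. The function $F$ converges to a non-zero solution. It satisfies $T_jF=tF$ for $j\in J$, and it is bounded on $e^{\ii\phi}$ times the chamber of $R'$, away from the walls.

These properties are preserved by the whole Heckman-Opdam algebra of $R'$. So we may assume that the limit is the function (\ref{HO}) for $R'$, where $k$ is chosen in its orbit with $b=\re(e^{\ii\phi}k)$ dominant for $R'$.

Suppose $b\ne0$. Take a general $s$ in the chamber with $(b,s)>0$, and put $x=e^{\ii\phi}ms$ with $m\to+\infty$. Average (\ref{HO}) over a small circle about $k$ in a general complex line. The result is an exponential polynomial in $x$, with error $O(e^{m((b,s)-c)})$ for some $c>0$.

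No $k_\alpha$ with $\alpha\in R'_+$ is a negative real number. Hence $c(k_\alpha)$ is finite and non-zero unless $k_\alpha=0$. The coefficient of $e^{(k,x)}$ is therefore a polynomial whose leading term is a non-zero multiple of $\prod_{\alpha\in R'_+,\,k_\alpha=0}x_\alpha$. This contradicts boundedness.
\end{proof}

Let $\Lambda$ be the set of $k\in\h_\R$ for which there are points $(L,\chi)\in C$ and real numbers $M\to\infty$ with
\begin{equation}\label{cone}
L/M\to\ell\in\HH,\qquad\chi\to[2\pi\ii k/\ell].
\end{equation}

\begin{prop}\label{coneprop}
The set $\Lambda$ is a closed $W$-invariant cone containing $0$. Each $k\in\Lambda$ occurs in (\ref{cone}) with every $\ell\in\HH$. If $\Lambda=\{0\}$, then $C$ is a finite branched covering of $\HH$.
\end{prop}
\begin{proof}
Rescale $C$ by $L\mapsto L/M$, and use the map $f(\ell,[k])=(\sigma_j(-\ii\ell k))_j$. It is real on the limit set by Lemma \ref{nobound}. Lemma \ref{leaf} shows that $\ell$ can be chosen freely. Changing $M$ shows that $\Lambda$ is a cone, and a diagonal argument shows that it is closed.

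Next take points $(L_0,[k_0])\in C$ in a sector as in Lemma \ref{high}, with $|k_0|\to\infty$. Rescale by $(L,k)\mapsto(L/|L_0|,k/|k_0|)$. By Lemmas \ref{high} and \ref{leaf}, the limit set contains a whole curve $\ell k=\mathrm{const}\ne0$. This has two consequences.
\begin{itemize}
\item[(i)] If $C$ is unbounded over a compact subset of $\HH$, it is unbounded over every disc. This uses only that the eigenvalues of $Y$ have modulus one.
\item[(ii)] There is $A_0$ with the following property. If $(L,[k])\in C$, $|L|\ge1$, $|\arg L|\le\pi/4$ and $|k|\ge A_0$, then $C$ has a point $(L',[k'])$ in the same sector with $|L'/L|\ge3/2$ and $|k|/3\le|k'|\le2|k|/3$.
\end{itemize}

If $C$ is unbounded over a compact set, start near $L=2$ with $|k|$ arbitrarily large and iterate (ii). We obtain points with $L\to\infty$ and $A_0/3\le|k|<A_0$. By Lemma \ref{nobound}, $\Lambda$ contains a non-zero vector.

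Otherwise $C\to\HH$ is proper, so it is a finite covering. Starting from any large $L$ and iterating (ii), we see that $\Lambda\neq\emptyset$.
\end{proof}

\subsection{Horocycles}

\begin{lemma}\label{real}
Let $(L,\chi)\in\Sigma$, with $\chi$ bounded, $\re L\ge L_0>0$ and $M=\im L/2\pi$ large. Then the exponent satisfies $|\im\kappa|\le A(\re L+\log M)/M$.
\end{lemma}
\begin{proof}
Replace $M$ by its integer part and write $L=L'+2\pi\ii M$. Represent solutions by their jets at a fixed point. For $\nu$ in a finite set we have $\|I^\nu|_{L'}\|\le e^{A\re L}$, since the paths involved have length $O(\re L)$ and the coefficients are bounded on them.

Let $F$ satisfy (\ref{bc}). Then $I_jF=\varphi_{\alpha_j}F$, so $I^\nu|_L$ acts on $\Cx[X]F$ as $e^{2\pi\ii(\lambda,\nu)}N_\nu$. Apply (\ref{twist}) to an eigenvector of $X$ in this space. We get
\[
2\pi M(\im\kappa,\nu)\le A\re L-\log|N_\nu(\kappa)|.
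\]

Let $K$ be the cone spanned by the roots with $|\varphi_\alpha(\kappa)|<1/M$. These roots satisfy $|\im\kappa_\alpha|\le A/M$. For the generators $\nu\in P$ of the polar cone $K^\circ$ we have $|N_\nu|\ge M^{-A}$. Only finitely many cones occur.

Write $\im\kappa=v+v'$ with $v\in K$, $v'\in K^\circ$ and $v\perp v'$. Then
\[
|v|^2=(\im\kappa,v)\le A|v|/M,\qquad |v'|^2=(\im\kappa,v')\le A|v'|(\re L+\log M)/M.\qedhere
\]
\end{proof}

Let $Z$ be the set of limits of $(e^{-L},\chi)$ in $\{0<|q|<1\}\times\X$, where $(L,\chi)\in C$ and $\im L\to+\infty$. Locally it is the limit set of the curves $C-2\pi\ii M$, $M\in\Z_{>0}$. By Lemma \ref{real} the map (\ref{floq}) is real on $Z$. By Lemma \ref{leaf}, $Z$ is a union of irreducible components of Bloch curves with real exponents, with their points over $q=0$ removed.

\begin{prop}\label{horo}
A vector $k\in\h_\R$ lies in $\Lambda$ if and only if $Z$ contains a component of $\B_k$ through $(0,[k])$.
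\end{prop}
\begin{proof}
Let $f$ be the map (\ref{floq}) and $f_0=f(0,[k])$. Take a small ball $B$ about $[k]$. Choose $L_0$ and $\delta$ so that $|f-f_0|\ge3\delta$ on $\{|q|\le e^{-L_0}\}\times\partial B$. The part of $\B_k$ in this window is a finite covering of the disc, and all its components pass through $(0,[k])$.

We apply Lemma \ref{window} to $C$ on the rectangle
\[
D=\{2L_0<\re L<\ve M,\ |\im L-2\pi M|<\ve M\},
\]
with $\ve$ small and $M\to\infty$. By Lemma \ref{real},
\begin{equation}\label{major}
\psi(L)\le A\Bigl(\frac{\ve\re L}M+\frac{\log^2M}{M^2}\Bigr)\le 2A\ve^2 ,
\end{equation}
where $A$ is independent of $\ve$. The middle expression is harmonic.

Suppose that $Z$ contains such a component. Choose points $(L_1,\chi_1)\in C$ with $\chi_1\in B$, $\re L_1\to3L_0$, $\im L_1=2\pi M\to\infty$ and $f\to f_0$. Take $c=\re f(L_1,\chi_1)$ and $\delta'=\delta$, so that $\psi(L_1)\ge0$. The right side of $D$ has harmonic measure at least $c_0/(\ve M)$ from $L_1$, with $c_0>0$ fixed. If $C$ had no point in $B$ over that side, (\ref{major}) would give
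\[
0\le\frac{4AL_0\ve-c_0\delta^2/\ve}{M}+O\Bigl(\frac{\log^2M}{M^2}\Bigr),
\]
which is false for small $\ve$. So such points exist. By Lemma \ref{nobound} they give an element of $\Lambda$, which tends to $k$ as $\ve$ and $B$ shrink. Hence $k\in\Lambda$.

Conversely let $k\in\Lambda$. Use (\ref{cone}) with $\ell=2\pi\ii+\ve/2$, and take $c=f_0$. Near the centre of $D$ there is a point with $\psi\ge-A\ve^2$. From there the left side of $D$ has harmonic measure bounded below. By (\ref{major}), $\psi$ is not identically $-\delta'^2$ on the left side once $\ve\ll\delta'$. Letting $\delta'\to0$, we find a point of $Z\cap\B_k$ in the window. Lemma \ref{leaf} gives the component.
\end{proof}

\begin{cor}\label{sat}
Let $k\in\Lambda$ be non-resonant. If $(0,[k'])$ lies on the component of $\B_k$ through $(0,[k])$, then $k'\in\Lambda$.
\end{cor}

\section{Analytic continuation of the eigenvalues}

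The argument of this section rests on two propositions, whose proofs are given in section \ref{proofs}.

\begin{prop}\label{nonzero}
The cone $\Lambda$ is not $\{0\}$.
\end{prop}

\begin{prop}\label{regular}
The cone $\Lambda$ contains a regular vector.
\end{prop}

\subsection{Resonances}
For $\nu\in\h_\R$ put $R_\nu=\{\alpha:\nu_\alpha\in\Z\}$. Let $\mathbf r\in\h_\R$ and let $\ve$ be small. Near $(0,[\nu])$, the curve $\B_{\nu+\ve\mathbf r}$ is a finite covering of a fixed disc. Its points over $q=0$ are $[\nu+\ve w\mathbf r]$ with $w\in W(R_\nu)$.

Suppose that $\nu$ is regular and that no root takes the value $\beta$ at $\nu$. Suppose also that $R_\nu$ is a sum of systems $A_1$ and $A_2$ whose simple roots take the value $1$. Put $\chi=[\nu+\ve\mathbf a]$ and $q=\ve^2z$.

If $G$ is a homogeneous $W(R_\nu)$-invariant of degree at most $3$, then $G(\kappa-\nu)$ is holomorphic in $(q,\chi)$. Expanding it by Lemma \ref{first}, we find the equations of the curve:
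\[
G(\mathbf r)=G(\mathbf a)+z\sum_{\nu_\alpha=1}b_\alpha\frac{\partial_\alpha G(\mathbf a)}{\mathbf a_\alpha}+O(\ve),
\]
where
\[
b_\alpha=-\beta^2(\beta-1)^2\prod_{(\alpha',\alpha)=1}\Bigl(1-\frac\beta{\nu_{\alpha'}}\Bigr)\ne0.
\]
In the limit $\ve\to0$, a factor $A_1$ gives
\begin{equation}\label{A1}
\mathbf a_\alpha^2=\mathbf r_\alpha^2-4b_\alpha z.
\end{equation}
For a factor $A_2$, use the usual coordinates $a_j$ and $r_j$ with sum zero, and suppose that both constants $b_\alpha$ equal $b$. Then $\prod(\xi-a_j)-bz(2\xi+a_2)=\prod(\xi-r_j)$. In particular
\begin{equation}\label{A2}
(a_2-r_1)(a_2-r_2)(a_2-r_3)=-3bza_2.
\end{equation}
Continuation along a path of unramified points of the limit curve persists for small $\ve$, by the implicit function theorem.

Taking $\mathbf r=\nu$ in (\ref{A1}) and going round one branch point, we obtain the following.

\begin{lemma}\label{move}
Suppose that $R_\nu$ above has only factors $A_1$. Fix $\alpha$ with $\nu_\alpha=1$, and let $v$ be the sum of the roots $\alpha'$ with $\nu_{\alpha'}=1$ and $b_{\alpha'}=b_\alpha$. For small $\ve$ of either sign, the points over $q=0$ given by $(1+\ve)\nu$ and $(1+\ve)\nu-\ve v$ lie on one component of a Bloch curve.
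\end{lemma}

We call a subspace $V\ne0$ of $\h_\R$ \emph{admissible} if $\Lambda$ contains a non-empty open subset $U$ of $V$. A point $k\in V$ is \emph{generic} if the following two conditions hold.
\begin{itemize}
\item The only roots vanishing at $k$ are those vanishing on $V$.
\item Each ratio $k_{\alpha'}/k_\alpha$ that is not constant on $V$ lies outside $\mathbb Q+\mathbb Q\beta$.
\end{itemize}
If $\alpha|_V\ne0$, let $R(\alpha)$ be the set of roots whose restrictions to $V$ are multiples of $\alpha|_V$. The projection of $V$ to the span of $R(\alpha)$ is a line. The \emph{$\alpha$-normalization} of $k$ is its positive multiple $\nu$ whose largest value on $R(\alpha)$ is $1$. For generic $k$ we have $R_\nu\subset R(\alpha)$, and no root takes the value $\beta$ at $\nu$.

A \emph{fixed space} is the space of vectors in $\h_\R$ fixed by a subgroup of $\G$. It is spanned by the vectors $v_J=\sum_{j\in J}\alpha_j$, where $J$ runs over the orbits of nodes.

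\begin{lemma}\label{grow}
Let $V$ be admissible, and let $U$ consist of regular dominant vectors. If $V$ is not a fixed space, there is $v\notin V$ such that $\Lambda$ contains a neighbourhood in $V+\R v$ of some point of $U$.
\end{lemma}
\begin{proof}
Fix $\alpha$ and a generic $k\in U$, with $\alpha$-normalization $\nu$. The roots of value $1$ are highest roots of distinct components of $R(\alpha)$. By Lemma \ref{move} and Corollary \ref{sat}, there is a non-empty sum $v$ of them with $k+sv\in\Lambda$ for small $|s|$. By Baire's theorem, one $v$ and one bound on $|s|$ serve on an open subset of $U$. If $v\notin V$ we are done.

Suppose that $v\in V$ for every $\alpha$. Then $v$ spans the projection of $V$ to the span of $R(\alpha)$, so it is regular for $R(\alpha)$. A highest root is regular only in types $A_1$ and $A_2$. Hence $v$ is the sum of the simple roots of $R(\alpha)$. Taking $\alpha=\theta$ gives $\theta\in V$.

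Now consider a facet of the intersection of $V$ with the chamber. The nodes whose roots vanish on it form a set $J$, which we call a block. By the above, $v_J\in V$, and it is the normal of the facet. These normals span $V$. Since $V$ contains regular dominant vectors, the blocks partition the diagram.

Simple roots in one block have proportional restrictions to $V$. So if one node of a block is adjacent to another block, all its nodes are. Also the nodes not orthogonal to $\theta$ form a union of blocks. It follows that the distance from this set is constant on each block. The coefficient in $\theta$ is constant on each block as well.

By inspection of the diagrams, these two numbers determine the $\G$-orbit of a node. So each block lies in an orbit. The adjacency property then shows that the blocks are the orbits of a subgroup. Thus $V$ is a fixed space.
\end{proof}

\subsection{The Bethe equations}
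By (\ref{Theta}), for $\kappa$ near a compact subset of $\mathcal D$ and small $q$, the set $\Sigma$ is given by
\begin{equation}\label{bethe}
\kappa L+\Theta(q,\kappa)=2\pi\ii n,\qquad n\in\lambda+\rho+Q.
\end{equation}
Let $n$ be large, with direction in a compact subset of the open chamber. For real $L$ comparable with $|n|$, the contraction principle gives a unique solution near $2\pi\ii n/L$. Let $C(n)$ be the irreducible component of $\Sigma$ containing it. We note two facts.
\begin{itemize}
\item[(a)] If $k\in\Lambda$ is regular and dominant, then $C=C(n)$ for a sequence $n\to\infty$ whose directions tend to that of $k$. This is (\ref{cone}) with $\ell=1$.
\item[(b)] An element of $\G$ fixes $C(n)$ pointwise if and only if it fixes $n$. This follows from the equivariance of $\Theta$.
\end{itemize}

Let $k$ be real, dominant and ordinary. Let $M$ be a large integer, with $n/M$ near $k$. Fix $L'$ with large real part. On the segment from $L=M$ to $L=L'+2\pi\ii M$, the vector $2\pi\ii n/L$ stays in a compact subset of $\mathcal D$. So the solution continues along it. At the end, (\ref{bethe}) reads
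\begin{equation}\label{bethe2}
2\pi\ii M\kappa+\eta=2\pi\ii n,\qquad\eta=\kappa L'+\Theta(q,\kappa).
\end{equation}

Now take a fixed path of unramified points of $\B_k$, starting on the branch through $(0,[k])$ and avoiding $q=0$. The $y^\nu$ are holomorphic and non-zero near it. So $\eta$, which is $\log y$ at $L'$ up to a constant, continues along it as a function of $(L',\kappa)$. For large $M$, equation (\ref{bethe2}) has a unique solution $\kappa=n/M+O(1/M)$ all along the path. In this way $C(n)$ follows the path.

\begin{lemma}\label{step}
Let $V$ be a fixed space, $J$ an orbit of nodes, and $\nu\in V$ generic, regular and dominant. Then $C(n)=C(n+v_J)$ for all large $n$ in a conic neighbourhood of $\nu$.
\end{lemma}
\begin{proof}
Take the $\alpha_j$-normalization of $\nu$, where $j\in J$. The roots of value $1$ are the highest roots of the components of $J$. Their sum is $v_J$, and their constants $b_\alpha$ are equal by symmetry. Let $w$ be the product of their reflections.

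For small $\ve>0$, Lemma \ref{move} joins $k=(1+\ve)\nu$ to $k'=wk+v_J$ in $\B_k$. Both vectors are ordinary and dominant. Follow such a path. At its end $\kappa=w\kappa'+v_J$ with $\kappa'$ near $k'$, and
\[
\eta=w(\kappa'L'+\Theta(q,\kappa'))+2\pi\ii a,
\]
where $a\in Q$ depends only on the path. So (\ref{bethe2}) becomes (\ref{bethe}) for $\kappa'$, with a new label, and
\[
C(n)=C\bigl(w(n-a)+Mv_J\bigr).
\]
Since $wv_J=-v_J$, the right side does not change when $(n,M)$ is replaced by $(n+v_J,M+1)$.
\end{proof}

\subsection{Diagram symmetry}
Let $V_\lambda$ be the fixed space of the stabilizer of $\lambda$ in $\G$. This stabilizer is exactly the group fixing $C$ pointwise. So all dominant vectors of $\Lambda$ lie in $V_\lambda$.

\begin{lemma}\label{break}
The cone $\Lambda$ contains a non-empty open subset of $V_\lambda$ consisting of regular dominant vectors.
\end{lemma}
\begin{proof}
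By Proposition \ref{regular} and Lemma \ref{grow}, some fixed space $V$ is admissible with $U$ regular and dominant. Take $V$ maximal, and suppose $V\ne V_\lambda$. Let $\G'$ be its pointwise stabilizer, and denote by $\perp$ the component orthogonal to $V$.

Choose a generic $\nu\in U$ and labels $n$ as in (a). By (b), $n^\perp\ne0$. We may assume $n^\perp/|n^\perp|\to e$. Choose a simple root $\alpha$ with $e_\alpha\ne0$, and scale $\nu$ so that $\nu_\alpha=1$. Then $R_\nu$ is generated by the $\G'$-orbit of $\alpha$. It is $A_2$ or a sum of copies of $A_1$.

Put $k=(1+\ve)\nu$, and use $\chi=[\mathbf k]$, with $\mathbf k$ near $\nu$, as a coordinate. The branch of $\B_k$ through $(0,[k])$ is fixed by $\G'$. On its continuation consider the derivative $\partial_e\mathbf k$ with respect to the exponent, at fixed $q$.

In the limit curves, (\ref{A1}) gives $\partial_e\mathbf a_\alpha=e_\alpha/\mathbf a_\alpha$, and (\ref{A2}) gives $\partial_ea_2=e_2/(1-3bz)$ with $e_2\ne0$. Both have a pole. On a large circle $|z|=\mathrm{const}$ the derivative stays bounded as $\ve\to0$. By the maximum principle, for small $\ve$ the function $\partial_e\mathbf k$ is unbounded on a branch at some point. This point has $q\neq0$. Fix such an $\ve$.

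Take a small ball about that point in the variables $(L',\mathbf k)$, with no ramification point of $\B_k$ on its boundary. Choose $M$ with $n/M\to k$, and let $C(n)$ follow a path in the fixed locus to the branch just found. Let $C_M$ be the connected component of $C-2\pi\ii M$ in the ball containing the end point. Equation (\ref{bethe2}) holds on $C_M$ with a bounded function $\eta$. Hence $C_M$ accumulates only on $\B_k$. By Lemma \ref{leaf} it accumulates on the whole branch.

Suppose that all accumulation points are fixed by $\G'$. The functions $\kappa^\perp$ and $\eta^\perp$ vanish on the fixed locus. So the $\perp$-component of (\ref{bethe2}) is
\[
\Bigl(\frac{\partial\kappa^\perp}{\partial\mathbf k^\perp}+o(1)\Bigr)\mathbf k^\perp=\frac{n^\perp}M .
\]
Hence $M\mathbf k^\perp/|n^\perp|$ is bounded on $C_M$ near the boundary of the ball, and therefore on all of $C_M$. But it converges to $\partial_e\mathbf k$ at the unramified points of the branch. This is a contradiction.

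So $Z$ contains a component of $\B_k$ near $(0,[\nu])$ which is not fixed pointwise by $\G'$. It meets $q=0$ at a non-resonant point $[k']$. This point is not fixed, since otherwise the unique branch through it would be fixed. By Proposition \ref{horo}, $k'\in\Lambda$.

As $k'$ is near $\nu$, its stabilizer is a proper subgroup of $\G'$. Lemma \ref{grow}, applied repeatedly starting from $\R k'$, gives an admissible fixed space strictly larger than $V$. This contradicts maximality.
\end{proof}

\begin{prop}\label{full}
The cone $\Lambda$ contains all dominant vectors of $V_\lambda$.
\end{prop}
\begin{proof}
Consider the regular dominant vectors of $V=V_\lambda$. Remove those for which, for some $j$, a root outside $R(\alpha_j)$ takes a value in $\Z\cup\{\beta\}$ at the $\alpha_j$-normalization. These lie on a locally finite family of hyperplanes, which cut the rest into convex cells.

Inside a cell, Lemma \ref{move} and Corollary \ref{sat} allow small displacements along every $v_J$. Since $\Lambda$ is closed, it contains the closure of every cell that it meets. By Lemma \ref{break} it meets some cell. It remains to cross a facet, lying in a hyperplane $V'$ of $V$.

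If $V'$ is not a fixed space, apply Lemma \ref{grow} to the facet. We have $V'+\R v=V$, so $\Lambda$ meets the adjacent cell.

If $V'$ is a fixed space, then one orbit of nodes for $V'$ is the union of two orbits for $V$. Take a generic $\nu$ in the facet with value $1$ on this orbit. Take $\mathbf r\in V$ pointing into the given cell. The constants $b_\alpha$ are equal by symmetry. There are two cases.

Suppose that $R_\nu$ is a sum of copies of $A_1$. Let $r'$ and $r''$ be the values of $\mathbf r$ on the two orbits, and choose $|r'|>|r''|>0$. The side of $V'$ is given by the sign of $r'-r''$. Going round a branch point of (\ref{A1}) changes $r'$ to $-r'$ and keeps $r''$. So it changes the side.

Suppose that $R_\nu=A_2$. The side is given by the sign of $r_2$. Choose the $r_j$ distinct and non-zero. Then (\ref{A2}) is an irreducible curve in $(z,a_2)$. So $a_2$ can be continued from $r_2$ to an $r_j$ of the opposite sign.

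In both cases Corollary \ref{sat} gives a point of $\Lambda$ in the adjacent cell.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $R$ be of type $A$, $D$ or $E$. Assume (\ref{hyp}), and for $E_8$ also (\ref{hyp8}). For $\lambda,\mu\in P_+$, the germs $\chi_\lambda(p)$ and $\chi_\mu(p)$ are analytic continuations of each other in $|p|<1$ if and only if $\lambda-\mu\in Q$ and $\lambda$, $\mu$ have the same stabilizer in $\G$.
\end{thm}
\begin{proof}
Suppose $C_\lambda=C_\mu$. The stabilizers agree, because each is the group fixing the curve pointwise. The exponents agree, so $\mu+\beta\rho\in w(\lambda+\beta\rho)+Q$ for some $w\in W$. Then $\beta(1-\hgt w^{-1}\alpha_j)\in\Z$ for all $j$. By (\ref{hyp}) we get $w=1$, and so $\lambda-\mu\in Q$.

Conversely, under the stated conditions both curves lie in the same $\Sigma$, and $V_\lambda=V_\mu=V$. Take a generic regular dominant $\nu\in V$. By Proposition \ref{full} and (a), $C_\lambda=C(n)$ and $C_\mu=C(n')$, with $n$ and $n'$ arbitrarily large and with directions arbitrarily close to that of $\nu$.

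By (b), $n-n'\in Q\cap V=\sum_J\Z v_J$. So $n$ can be joined to $n'$ by steps $\pm v_J$ within a bounded distance of the segment between them. Lemma \ref{step} gives $C(n)=C(n')$.
\end{proof}

Counting the classes gives the number of complete analytic functions that make up the joint spectrum:
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_1&A_{N-1}\ (N\ge3\text{ odd})&A_{N-1}\ (N\ge4\text{ even})&D_4&D_n\ (n\ge5)&E_6&E_7&E_8\\\hline
2&N+1&N+2&11&6&4&2&1
\end{array}
\]

\begin{cor}
Every energy $E_\lambda(p)$ has infinitely many branches in $|p|<1$. Its perturbation series has radius of convergence strictly less than $1$.
\end{cor}
\begin{proof}
The germ $E_\lambda$ continues to $E_{\lambda+2m\rho}$ for every $m\ge0$. These germs have distinct values at $p=0$.
\end{proof}

\section{Proof of Propositions \ref{nonzero} and \ref{regular}}\label{proofs}

\subsection{Proof of Proposition \ref{nonzero}}
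Suppose that $\Lambda=\{0\}$. Let $\mathcal P$ be the component of $\B_0$ through $(0,[0])$. By Proposition \ref{horo} it lies in $Z$.

\begin{lemma}
The curve $\mathcal P$ is a graph over $|q|<1$.
\end{lemma}
\begin{proof}
By Proposition \ref{coneprop}, $C$ is a covering of some finite degree $d$. Choose translates $C-2\pi\ii M$ having points that converge to a general point of the lift of $\mathcal P$ to $\HH\times\X$. This lift is irreducible, because its branch near $q=0$ is periodic. By Lemma \ref{leaf}(b), applied to all subsequences, each of its points is a limit of points of these translates. By Lemma \ref{leaf}(a), $\mathcal P$ has at most $d$ points over each $q\ne0$.

Hence $\mathcal P$ is bounded over a small disc about a point where this number is maximal. Apply statement (i) in the proof of Proposition \ref{coneprop} to $\mathfrak m(\mathcal P)$. It shows that $\mathcal P$ is a finite covering of the punctured disc.

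Near $q=0$, Lemma \ref{high} bounds $\im E$ and bounds $\re E$ from below. The sum of $E$ over the sheets therefore has a removable singularity. So $E$ is bounded, and then $\chi$ is bounded.

Thus $\mathcal P$ is a finite covering of the whole disc. By Corollary \ref{sat}, its only point over $q=0$ is $[0]$. There it is unramified, so the degree is one.
\end{proof}

Applying $\mathfrak m$ to this graph, we obtain a \emph{single valued} holomorphic function $\chi(L)$ on $\HH$. It is fixed by $\G$ and satisfies
\begin{equation}\label{unip}
\tr Y^{\omega_m}=|W|\qquad(m=1,\dots,r).
\end{equation}
We shall identify it for large $L$ and find a branch point.

Put $\gamma=\beta-1>0$. By (\ref{hyp}), Lemmas \ref{ylem} and \ref{trlem} apply near $\kappa=\gamma\rho$. At this point $\mathsf c_\alpha$ vanishes exactly for the simple roots. Set
\[
\delta_l=\kappa_{\alpha_l}-\gamma,\qquad\ve_l=e^{-(\kappa,\omega_l)L},\qquad\xi_l=\delta_l/\ve_l,\qquad\nu_l^\pm=\max(\pm\nu_{\alpha_l},0).
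\]
Then (\ref{unip}) becomes
\begin{equation}\label{string}
\sum_\nu U_{m\nu}(q,\delta)\prod_l\xi_l^{\nu_l^+}\ve_l^{\nu_l^-}=|W|,\qquad\delta_l=\xi_l\ve_l.
\end{equation}
Here $\nu$ runs over the weights belonging to $\omega_m$, the $U_{m\nu}$ are holomorphic near $0$, and $U_{m\omega_m}(0)\ne0$.

At $q=\ve=0$ only dominant $\nu$ remain. The system is then triangular with respect to the numbers $(\rho,\omega_m)$. So it has a unique solution $\xi^0$, which is non-degenerate. It extends to a holomorphic solution $\xi=\Xi(q,\ve)$. For large real $L$, the equations $\delta_l=\ve_l\Xi_l$ have an exponentially small solution. This gives a solution $\chi^*(L)$ of (\ref{unip}) tending to $[\gamma\rho]$.

\begin{lemma}
We have $\chi(L)=\chi^*(L)$ for large real $L$.
\end{lemma}
\begin{proof}
\emph{Step 1: the energy.} For real $\tilde L$ consider $H$ on the periodic functions on the torus $\re x=\tilde L\rho/h$. In the Fourier basis indexed by $\mu\in Q$, it is $|\mu|^2$ minus a convolution. By (\ref{uexp}) and $\beta>1$, the convolution has non-negative coefficients, which are positive at the roots. So $-H$ generates a compact irreducible positive semigroup.

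By the Perron-Frobenius (Krein-Rutman) theorem, the eigenvalue with least real part is real and algebraically simple. It is therefore analytic in $\tilde L$, and it tends to $0$ as $\tilde L\to\infty$. So it is the energy of $\mathcal P$.

The point $\chi^*$ also has a periodic eigenfunction, by (\ref{unip}). Since $\mathfrak m$ reverses the order of energies, $E(L)\ge\re E^*(L)\to\gamma^2|\rho|^2$. By Lemma \ref{high}, $E(L)$ is bounded above. Hence $\chi(L)$ is bounded.

\emph{Step 2: the limit.} Let $[k]$ be a limit point of $\chi(L)$, with $\re k$ dominant. Suppose $\re k_{\alpha_m}>0$. For ordinary $k'$ near $k$, Lemmas \ref{ylem} and \ref{trlem} give
\[
e^{-(k',\omega_m)L}\tr Y^{\omega_m}(L,[k'])\longrightarrow|W_{\omega_m}|\prod_{\alpha\in R_+}g(k'_\alpha)^{(\alpha,\omega_m)}.
\]
Both sides are holomorphic in $k'$ near $k$. By Cauchy's formula on small circles of ordinary points, the convergence is uniform near $k$.

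By (\ref{unip}) the product vanishes at $k$. So $k_\alpha\in\gamma-\Z_{\ge0}$ for some $\alpha$ involving $\alpha_m$. Hence $0\le\re k_{\alpha_m}\le\gamma$ for all $m$. On the other hand $|\re k|^2-|\im k|^2\ge\gamma^2|\rho|^2$ by Step 1. Therefore $k=\gamma\rho$.

\emph{Step 3: uniqueness.} Suppose that $\delta_l=O(|\ve_l|^s)$ for all $l$, where $0\le s<1$. This is true for $s=0$. Multiply (\ref{string}) by $\ve_m$. The term $\nu=\omega_m$ becomes a unit times $\delta_m$. Any other term is
\[
O\bigl(|\ve_m|^s\,|e^{(\kappa,\nu-\omega_m)L}|^{1-s}\bigr)=O\bigl(|\ve_m|^se^{-c(1-s)L}\bigr),\qquad c>0.
\]
So $s$ can be replaced by $s+c'(1-s)$, with $c'>0$ fixed. The bound therefore holds for every $s<1$.

It follows that the terms of (\ref{string}) with non-dominant $\nu$ tend to $0$. By triangularity $\xi\to\xi^0$. Local uniqueness gives $\chi=\chi^*$.
\end{proof}

Let $J$ be the set of nodes at which $(\rho,\omega_m)$ is least. It is a single $\G$-orbit. For $m\in J$, the weight $\omega_m$ is minuscule, except in $E_8$, where it is $\theta$.

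We claim that $\xi^0_m\ne0$ for $m\in J$. In the minuscule case the limit equation is $U_{m\omega_m}(0)\xi^0_m=|W|$. For $E_8$ it is
\[
U_{m\theta}(0)\xi^0_m+\mathsf a_0(\gamma\rho)=240\,|W_\theta|.
\]
At $\gamma\rho$ only $\mathsf a_0$ and $\mathsf a_{-\theta}$ can be non-zero. By Lemma \ref{trlem}, $\mathsf a_0(\gamma\rho)/|W_\theta|$ is the left side of (\ref{hyp8}). This proves the claim. By symmetry, $\xi_m^0$ is the same for all $m\in J$.

Put $a=\gamma(\rho,\omega_m)$ for $m\in J$, and $w_l=L\delta_l$. The equations $\delta_l=\ve_l\Xi_l$ read
\begin{equation}\label{lambert}
w_l\exp\Bigl(\sum_j(\omega_l,\omega_j)w_j\Bigr)=Le^{-\gamma(\rho,\omega_l)L}\,\Xi_l(q,\ve).
\end{equation}
On the connected region where $\re L$ is large and $|Le^{-aL}|$ is small, they have a unique small solution. By the identity theorem it gives $\chi(L)$.

Choose $L_*$ with $\xi^0_mL_*e^{-aL_*}=1$ and $\im L_*\to\infty$. Then $\re L_*\to\infty$. Put $L=L_*+s$. Locally uniformly in $(s,w)$, the right side of (\ref{lambert}) tends to $e^{-as}$ for $l\in J$ and to $0$ for $l\notin J$. The small solution of the limit system has $w_l=0$ outside $J$ and $w_l=w$ on $J$, where
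\[
we^{bw}=e^{-as},\qquad b=\sum_{j\in J}(\omega_m,\omega_j)>0.
\]

This Lambert function has branch points. So there is a loop in the $s$-plane, starting at large $\re s$, along which the limit solution is non-degenerate and does not return to its initial value. By the implicit function theorem, the same holds for (\ref{lambert}) when $L_*$ is large. This contradicts the single valuedness of $\chi(L)$, and Proposition \ref{nonzero} is proved. \qed

\subsection{Proof of Proposition \ref{regular}}
By Proposition \ref{nonzero} there are admissible subspaces. Choose $V$ so that the set $R_0$ of roots vanishing on it has the least possible size, and then so that $\dim V$ is maximal. At every point of $\Lambda$ at least $|R_0|$ roots vanish. We must show that $R_0=\emptyset$.

\begin{lemma}\label{split}
Let $\nu\in\Lambda$ be a generic point of $V$ at which no root takes the value $\beta$. Let $K$ be a component of $R_\nu$ whose simple roots take the values $0$ and $1$. Suppose that either just one of them has value $1$, or $K$ is of type $A_n$ with $n\ge3$ and $\nu$ projects to its highest root.

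Then each simple root $\alpha_K$ of value $1$ is orthogonal to $R_0$. Moreover, for small $\ve>0$ there is $w\in W(R_\nu)$ with $\nu+\ve w\nu\in\Lambda$ which reverses the projection of $\nu$ to $K$.
\end{lemma}
\begin{proof}
Near $(0,[\nu])$, consider the component of $\B_{(1+\ve)\nu}$ through $(0,[(1+\ve)\nu])$. It is a covering of bounded degree of a fixed disc. By Corollary \ref{sat}, its points $\nu+\ve w\nu$ over $q=0$ lie in $\Lambda$. The roots vanishing at such a point are $R_0\cap wR_0$, so $wR_0=R_0$ by minimality.

It follows that these points are non-resonant, so the covering is unramified over $q=0$. It also follows that $w$ preserves or reverses the projection of $\nu$ to $K$. We call the sheet positive or negative accordingly.

Let $\omega$ be the fundamental weight of $K$ dual to $\alpha_K$. The function $\phi(k)=(k-\nu,\omega)$ is $W(R_0)$-invariant, so it is holomorphic on $\X$ near $[\nu]$. At $q=0$ it equals $\pm\ve m$ on the sheets, where $m=(\nu,\omega)>0$.

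We compute $d\phi/dq$ at $q=0$ on a positive sheet by Lemma \ref{first}. Group the roots into $W(R_0)$-orbits. The sum over an orbit has no poles on the mirrors of $R_0$. The only unbounded contribution is $\beta(\beta-1)\sum_{\alpha\in O}\mathsf v_{-\alpha}$, where $O=W(R_0)\alpha_K$. We have
\[
\mathsf v_{-\alpha}(k)=\frac{U_\alpha(k)}{(k_\alpha-1)\Pi_\alpha(k)},\qquad\Pi_\alpha(k)=\prod_{\alpha'\in R_0,\ (\alpha',\alpha)=1}k_{\alpha'},
\]
where $U_\alpha$ is holomorphic at $\nu$, and $U_\alpha(\nu)\ne0$ is independent of $\alpha\in O$.

Let $d=\deg\Pi_\alpha$. For $\xi$ in the span of $R_0$, the sum $\sum_{\alpha\in O}\xi_\alpha^j/\Pi_\alpha(\xi)$ vanishes for $j<d$. For $j=d$ it is the degree of the corresponding flag variety, which is positive. Since $k_\alpha-1=\ve$ on a positive sheet, we obtain
\[
\frac{d\phi}{dq}\Big|_{q=0}=b\,\ve^{-1-d}(1+O(\ve)),
\]
with the same $b\ne0$ on all positive sheets.

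The sum of $(\phi+\ve m)^2$ over the sheets is holomorphic and uniformly bounded on the fixed disc. Its derivative at $q=0$ has exact order $\ve^{-d}$. By Cauchy's inequality $d=0$, that is, $\alpha_K\perp R_0$. If there were no negative sheet, the sum of $\phi$ would have derivative of order $\ve^{-1}$, which is again impossible.
\end{proof}

Suppose $R_0\ne\emptyset$. Since $R$ is irreducible, some root $\alpha\notin R_0$ is not orthogonal to $R_0$. Let $\nu$ be the $\alpha$-normalization of a generic $k\in U$.

The roots of $R_\nu$ take the values $0,\pm1$. So each component not contained in $R_0$ has just one simple root of value $1$. By Lemma \ref{split}, each such component is $\{\pm\alpha_K\}$. The lemma also shows that for all small $s>0$ we have $k-sv\in\Lambda$, where $v$ is some non-empty sum of the roots $\alpha_K$.

By Baire's theorem, one such $v$ serves on an open set of pairs $(k,s)$. Then $V+\R v$ is admissible, so $v\in V$ by the choice of $V$. Therefore $v$ spans the projection of $V$ to the span of $R(\alpha)$, and $2\nu$ projects to $v$.

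In a component of $R(\alpha)$, the roots of largest value form one $W(R_0)$-orbit. Hence the $\alpha_K$ are highest roots of distinct components of $R(\alpha)$.

Now $R_{2\nu}=R(\alpha)$, and no root takes the value $\beta$ at $2\nu$. Let $K$ be the component containing $\alpha$. The vector $2\nu$ projects to its highest root, and $K$ meets $R_0$. So Lemma \ref{split} applies to $2\nu$ and $K$. It says that no simple root of $K$ of value $1$ is adjacent to one of value $0$. Both values occur and the diagram of $K$ is connected. This contradiction proves Proposition \ref{regular}. \qed

\appendix
\section{Special functions and hypergeometric functions}

\subsection{Special functions}
We use
\[
\vartheta(z)=\sinh\frac z2\prod_{n\ge1}(1-q^ne^z)(1-q^ne^{-z}),\qquad u(z)=-(\log\vartheta)''(z).
\]
The function $u$ differs by a constant from the $\wp$-function with periods $2\pi\ii$ and $L$. For $0<\re z<\re L$,
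\begin{equation}\label{uexp}
u(z)=\sum_{n\ge1}\frac{n\,(e^{-nz}+q^ne^{nz})}{1-q^n}.
\end{equation}
We also set
\begin{equation}\label{cg}
\begin{gathered}
c(v)=\frac{\Gamma(v)}{\Gamma(v+\beta)},\\
g(v)=\frac{\sin\pi(v-\beta)}{\sin\pi v}\,\frac{c(v)}{c(-v)}=\frac{\Gamma(v)\Gamma(v+1)}{\Gamma(v+\beta)\Gamma(v+1-\beta)}.
\end{gathered}
\end{equation}
On the eigenvector with exponent $\kappa$, the operator $\mathsf c_\alpha$ equals $\sin\pi(\kappa_\alpha-\beta)/\sin\pi\kappa_\alpha$.

\subsection{Hypergeometric functions}
Let $q=0$, and let $R'$ be a root subsystem, which need not span $\h$. The following facts are in \cite{HS}.

An operator which commutes with $H$ and has an expansion in the $e^{-x_{\alpha_j}}$ is determined by its constant term. The Heckman-Opdam algebra is identified in this way with $\Cx[\h]^{W(R')}$. For each $k$, the joint eigenfunction satisfying $T_jF=tF$ at the walls of the chamber is unique up to a scalar. It can be normalized to be non-zero and entire in $k$, and for general $k$ it is
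\begin{equation}\label{HO}
\sum_{w\in W(R')}\ \prod_{\alpha\in R'_+}c((wk)_\alpha)\,\Phi_{wk}(x).
\end{equation}

For $R'=R$, the functions $\hat\Phi_\kappa=\prod_{\alpha\in R_+}c(\kappa_\alpha)\Phi_\kappa$ satisfy the Pieri formula
\begin{equation}\label{pieri}
\begin{gathered}
\sum_{\alpha\in R}\mathsf v_\alpha(\kappa)\bigl(\hat\Phi_{\kappa+\alpha}-\hat\Phi_\kappa\bigr)=\sum_{\alpha\in R}(e^{x_\alpha}-1)\,\hat\Phi_\kappa,\\
\mathsf v_\alpha(\kappa)=\Bigl(1+\frac\beta{\kappa_\alpha}\Bigr)\Bigl(1+\frac\beta{\kappa_\alpha+1}\Bigr)\prod_{(\alpha',\alpha)=1}\Bigl(1+\frac\beta{\kappa_{\alpha'}}\Bigr).
\end{gathered}
\end{equation}
It is proved for the function (\ref{HO}) in \cite[\S3]{DE}. It passes to the individual terms because they have different multipliers.

\begin{thebibliography}{EFMV}

\bibitem[BW]{BW} C. M. Bender and T. T. Wu, Anharmonic oscillator, Phys. Rev. 184 (1969), 1231--1260.

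\bibitem[BGG]{BGG} M. Bershtein, P. Gavrylenko and A. Grassi, Quantum spectral problems and isomonodromic deformations, arXiv:2105.00985.

\bibitem[COO]{COO} O. Chalykh, P. Etingof and A. Oblomkov, Generalized Lam\'e operators, Comm. Math. Phys. 239 (2003); arXiv:math/0212029.

\bibitem[Ch1]{Ch1} I. Cherednik, Elliptic quantum many-body problem and double affine Knizhnik-Zamolodchikov equation, Comm. Math. Phys. 169 (1995); arXiv:hep-th/9403136.

\bibitem[Ch2]{Ch2} I. Cherednik, Double affine Hecke algebras, Cambridge Univ. Press, 2005.

\bibitem[DE]{DE} J. F. van Diejen and E. Emsiz, Difference equation for the Heckman-Opdam hypergeometric function and its confluent Whittaker limit, Adv. Math. 285 (2015); arXiv:1411.0463.

\bibitem[EG]{EG} A. Eremenko and A. Gabrielov, Analytic continuation of eigenvalues of a quartic oscillator, Comm. Math. Phys. 287 (2009); arXiv:0802.1461.

\bibitem[EFMV]{EFMV} P. Etingof, G. Felder, X. Ma and A. Veselov, On elliptic Calogero-Moser systems for complex crystallographic reflection groups, J. Algebra 329 (2011); arXiv:1003.4689.

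\bibitem[EM]{EM} P. Etingof and X. Ma, On elliptic Dunkl operators, Michigan Math. J. 57 (2008); arXiv:0706.2152.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction of Hecke algebras, Adv. Math. 128 (1997), 1--19.

\bibitem[HS]{HS} G. Heckman and H. Schlichtkrull, Harmonic analysis and special functions on symmetric spaces, Academic Press, 1994, Part I.

\bibitem[KT]{KT} Y. Komori and K. Takemura, The perturbation of the quantum Calogero-Moser-Sutherland system and related results, Comm. Math. Phys. 227 (2002), 93--118.

\bibitem[Mac]{Mac} I. G. Macdonald, Affine Hecke algebras and orthogonal polynomials, Cambridge Univ. Press, 2003.

\bibitem[MSW]{MSW} J. Meixner, F. W. Sch\"afke and G. Wolf, Mathieu functions and spheroidal functions and their mathematical foundations, Lecture Notes in Math. 837, Springer, 1980.

\bibitem[NS]{NS} N. Nekrasov and S. Shatashvili, Quantization of integrable systems and four dimensional gauge theories, arXiv:0908.4052.

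\bibitem[OP]{OP} M. A. Olshanetsky and A. M. Perelomov, Quantum integrable systems related to Lie algebras, Phys. Rep. 94 (1983), 313--404.

\bibitem[Su]{Su} B. Sutherland, Beautiful models, World Scientific, 2004.

\bibitem[Tak]{Tak} K. Takemura, Analytic continuation of eigenvalues of the Lam\'e operator, J. Differential Equations 228 (2006); arXiv:math/0311307.

\end{thebibliography}

\end{document}
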